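\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbC}{\mathbb C}\newcommand{\bbD}{\mathbb D}
\newcommand{\bbN}{\mathbb N}\newcommand{\bbT}{\mathbb T}
\newcommand{\E}{\mathbb E}\newcommand{\Sch}{\mathbf S}
\newcommand{\calB}{\mathcal B}\newcommand{\calE}{\mathcal E}
\newcommand{\calN}{\mathcal N}\newcommand{\calT}{\mathcal T}
\newcommand{\calX}{\mathcal X}
\newcommand{\eps}{\varepsilon}\newcommand{\wh}{\widehat}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}

\begin{document}
\title{A counterpart of Nehari's theorem for Helson matrices}
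\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bounded Helson matrix $\{a(jk)\}_{j,k\geq1}$ need not have a bounded symbol, and its boundedness cannot be tested on reproducing kernels. We prove a substitute for both statements. Let $a_z$ be the M\"obius transforms of $a$ on the infinite polydisc and let $d(n)$ be the divisor function. For an absolute constant $\kappa<1$, the norm of the matrix and the least norm of its symbols both lie between $\sup_z\norm{a_z}_{\ell^2}$ and $\sup_z\norm{d^{\kappa/2}a_z}_{\ell^2}$. This gives a general condition of BMO type for the existence of a bounded symbol on the infinite torus. We deduce a version of Hartman's theorem. For arbitrary sequences $a(n)=O(1/(\sqrt n\log n))$ we obtain necessary and sufficient conditions for compactness and for power decay of the singular values.
\end{abstract}

\maketitle

\section{Introduction}

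\subsection{Background: Hankel matrices}
Let $H(b)=\{b(j+k)\}_{j,k\geq0}$ be a Hankel matrix, acting on the Taylor coefficients of functions in the Hardy space $H^2(\bbT)$. A \emph{symbol} of $H(b)$ is a function on $\bbT$ whose Fourier coefficients with indices $j\geq0$ are $b(j)$. Let $k_z$, $z\in\bbD$, be the normalised reproducing kernels of $H^2(\bbT)$. The following statement combines results of Nehari, Hartman, Fefferman and Bonsall.

\begin{theoremA}\cite{Bon,Pel}
The following are equivalent: $H(b)$ is bounded; $H(b)$ has a bounded symbol; $\sup_z\norm{H(b)k_z}<\infty$. The following are also equivalent: $H(b)$ is compact; $H(b)$ has a continuous symbol; $\norm{H(b)k_z}\to0$ as $\abs z\to1$.
\end{theoremA}

The quantity $\sup_z\norm{H(b)k_z}$ is the Garsia norm, a M\"obius invariant form of the BMO norm.

\subsection{Helson matrices}
Our subject is the Helson matrix $M(a)=\{a(jk)\}_{j,k\geq1}$ in $\ell^2(\bbN)$, where $a$ is a bounded sequence. For a sequence $w=(w_p)$ indexed by primes and for $n=\prod_pp^{\nu_p}$, write $w(n)=\prod_pw_p^{\nu_p}$. The expansion $f(w)=\sum_n\wh f(n)w(n)$ identifies $H^2(\bbT^\infty)$ with $\ell^2(\bbN)$. If we set
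$$
[f,a]=\sum_{n\geq1}\wh f(n)a(n),
$$
then $M(a)$ is the matrix of the bilinear form $[fg,a]$. A symbol of $M(a)$ is a function $B$ on $\bbT^\infty$ with $\int B(w)\overline{w(n)}=a(n)$ for all $n$. Let $\norm a_\sym$ be the least $L^\infty$ norm of a symbol. By the Hahn--Banach theorem, this is the norm of the functional $[\cdot,a]$ on $H^1(\bbT^\infty)$, and so $\norm{M(a)}\leq\norm a_\sym$.

Theorem~A is false for Helson matrices. Ortega-Cerd\`a and Seip \cite{OS} showed that a bounded $M(a)$ may have no bounded symbol. This happens even in the Schatten classes $\Sch_q$, for $q>5.74$ by \cite{BP} and for $q>4$ by \cite{Bam}. Perfekt and Pushnitski \cite{PP} showed that testing on reproducing kernels does not ensure boundedness. Saksman and Seip \cite[Problem~3.1]{SS} asked what the counterpart of Nehari's theorem on $\bbT^\infty$ is, and what can be said about the Riesz projection of $L^\infty(\bbT^\infty)$ and other spaces of BMO type there.

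The positive results concern special classes. Helson \cite{Hel} proved that $\norm a_\sym\leq\norm{M(a)}_{\Sch_2}$. Perfekt \cite{Per} recently constructed a bounded symbol for the multiplicative Hilbert matrix of \cite{BPSSV}, where $a(n)=1/(\sqrt n\log n)$. Sun \cite{Sun} extended this to all sequences dominated by that one, and to larger majorants defined through the greatest prime factor of $n$.

Here we give a condition which applies to arbitrary Helson matrices. Throughout, $z=(z_p)$ denotes a point of $\bbD^\infty$ with finitely many non-zero coordinates. Put
$$
k_z(w)=\prod_p\frac{\sqrt{1-\abs{z_p}^2}}{1-\overline{z_p}w_p},\qquad
\phi_z(w)=\Bigl(\frac{w_p-z_p}{1-\overline{z_p}w_p}\Bigr)_p,\qquad
\phi_{z,n}(w)=\phi_z(w)(n).
$$
The functions $k_z\phi_{z,n}$, $n\geq1$, form an orthonormal basis of $H^2(\bbT^\infty)$. In this basis the form $[fg,a]$ again has a Helson matrix, namely $M(a_z)$, where
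$$
a_z(n)=[k_z^2\phi_{z,n},a].
$$
Let $d(n)$ be the number of divisors of $n$. For $0\leq\kappa\leq1$ we define a Banach space $\calX_\kappa$ by the norm
$$
\norm a_{\calX_\kappa}=\sup_z\Bigl(\sum_{n\geq1}d(n)^\kappa\abs{a_z(n)}^2\Bigr)^{1/2}.
$$
At the two ends of this scale,
$$
\norm a_{\calX_0}=\sup_z\norm{M(a)k_z},\qquad \norm a_{\calX_1}=\norm{M(a)}_{\Sch_2}.
$$
In one variable, $\calX_0$ corresponds to BMOA, and the intermediate spaces correspond to the spaces $Q_{1-\kappa}$ of \cite{AXZ}. The following theorem is the principal result of the paper.

\begin{theorem}\label{thm.a1}
Let $\kappa_0=1-10^{-7}$. For every bounded sequence $a$,
\begin{equation}\label{a1}
\norm a_{\calX_0}\leq\norm{M(a)}\leq\norm a_\sym\leq\norm a_{\calX_{\kappa_0}}.
\end{equation}
On the other hand, for $\kappa<\log2/\log3$ there is $a\in\calX_\kappa$ such that $M(a)$ is unbounded.
\end{theorem}

The first two inequalities in \eqref{a1} are immediate. The content of the theorem is that the third one holds with an exponent less than $1$. At $\kappa=1$ the sum does not depend on $z$, and one has Helson's theorem. For $\kappa<1$ the condition $a\in\calX_\kappa$ is a local one, like the BMO condition. It admits non-compact operators, including the multiplicative Hilbert matrix.

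\begin{remark*}
The necessary and the sufficient conditions in \eqref{a1} are different, and no single space $\calX_\kappa$ can serve as both. Indeed, $\calX_0$ is too large by the theorem, while for $\kappa>0$ lacunary series in one variable give sequences outside $\calX_\kappa$ with bounded symbols. We have not optimised $\kappa_0$, and we do not know the smallest admissible exponent.
\end{remark*}

\subsection{Compactness and the decay of singular values}
By \eqref{a1} and H\"older's inequality,
\begin{equation}\label{a2}
\norm{M(a)}\leq\norm a_\sym\leq\bigl(\sup_z\norm{M(a)k_z}\bigr)^{1-\kappa_0/\kappa}\norm a_{\calX_\kappa}^{\kappa_0/\kappa},\qquad\kappa_0<\kappa\leq1.
\end{equation}
This restores the second half of Theorem~A in these spaces.

\begin{theorem}\label{thm.a2}
Let $a\in\calX_\kappa$ for some $\kappa>\kappa_0$. Then the following are equivalent: $M(a)$ is compact; $M(a)$ has a continuous symbol; $\norm{M(a)k_z}\to0$ as $\prod_p(1-\abs{z_p}^2)\to0$.
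\end{theorem}

Miheisi and Pushnitski \cite{MP} noted that $a(n)=o(1/(\sqrt n\log n))$ implies compactness. For $a(n)=1/(\sqrt n\log n(\log\log n)^\alpha)$ they found that the $n$th positive eigenvalue is asymptotic to an explicit multiple of $n^{-\alpha}$. Their proof compares $M(a)$ with an integral operator and relies on the smoothness of $a$. The next theorem describes compactness and power decay with no regularity assumption. For $\chi\in\bbT^\infty$ and $\lambda>0$, consider the unit vector
$$
x_{\chi,\lambda}(n)=\zeta(1+2\lambda)^{-1/2}\chi(n)n^{-1/2-\lambda},
$$
and for $j\geq0$ put
$$
\beta_j=\sup\{\norm{M(a)x_{\chi,\lambda}}:\ \chi\in\bbT^\infty,\ 2^{-j}\leq\lambda\leq2^{1-j}\}.
$$

\begin{theorem}\label{thm.a3}
Let $a(n)=O(1/(\sqrt n\log n))$. Then:
\begin{enumerate}[\rm(i)]
\item $a\in\calX_\kappa$ for all $\kappa<1$;
\item $M(a)$ is compact (equivalently, has a continuous symbol) if and only if $\beta_j\to0$;
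\item the singular values satisfy $s_n(M(a))=O(n^{-\alpha})$ for some $\alpha>0$ if and only if $\sum_j\beta_j^q<\infty$ for some $q<\infty$.
\end{enumerate}
\end{theorem}

Thus, in this class every failure of compactness is detected by completely multiplicative functions. Part (i) and Theorem~\ref{thm.a1} also give another proof of the fact, due to Perfekt and Sun, that these matrices have bounded symbols.

\subsection{The strategy of the proof}
Helson's theorem is obtained by iterating an inequality in one variable. This is not directly possible for \eqref{a1}, because the best choice of one coordinate of $z$ depends on the other variables. We choose all coordinates at once.

To do so, we embed the polydisc in a Hilbert space in such a way that the Szeg\H o kernel becomes the kernel of the Fock space. M\"obius maps are then replaced by translations. The pairing of two polynomials in Gauss space is an average of local pairings. We estimate each of these by the Cauchy--Schwarz inequality about a centre which depends on the location. This dependence has a cost, measured by mutual information. The main step is to construct a random centre for which the cost is covered by an entropy gain coming from plurisubharmonicity. Hankel forms on the Fock space of a fixed dimension were studied in \cite{JPR}; here it is essential that nothing depends on the dimension.

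The centre is built from the drift of the F\"ollmer process. The use of this process in Gaussian inequalities is due to Lehec \cite{Leh}. Eldan, Lehec and Shenfeld \cite{ELS} used it to compare nearly extremal measures with mixtures of Gaussians. We also adapt a lower bound for mutual information due to Haussler and Opper \cite{HO}.

\subsection{The structure of the paper}
Section~\ref{sec.b} contains the Gaussian estimate. In Section~\ref{sec.c} we show that the centres may be taken in the polydisc. In Section~\ref{sec.d} we extend polynomials from the torus to Gauss space with control by the $H^1$ norm, and prove Theorem~\ref{thm.a1}. Theorems~\ref{thm.a2} and \ref{thm.a3} are proved in Section~\ref{sec.e}.

\subsection{Notation: divisor functions and Fej\'er means}
For $t>0$ define $d_t$ by $\zeta(s)^t=\sum d_t(n)n^{-s}$, so that $d_1=1$ and $d_2=d$. Each $d_t(n)$ is a product of factors $(t+i)/(1+i)$ with $i\geq0$. Hence $\log d_t(n)$ is concave in $t$ and convex in $\log t$, and
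\begin{equation}\label{a3}
d(n)^{t-1}\leq d_t(n)\leq d(n)^{\log_2t},\qquad1\leq t\leq2.
\end{equation}
We write $\norm a_{(t)}^2=\sup_z\sum_nd_t(n)\abs{a_z(n)}^2$.

The Fej\'er mean $a^{[N]}(n)$ equals $a(n)\prod_p(1-\nu_p/N)_+$ if $n$ has no prime factor greater than $N$, and zero otherwise. It is an average of the sequences $\chi a$, $\chi\in\bbT^\infty$. Since $(\chi a)_z=\chi a_{\bar\chi z}$, passing to Fej\'er means does not increase any of our norms.

Polynomials are always holomorphic. ``Vector valued'' means with values in some $\bbC^L$, equipped with the Euclidean norm. If both $f$ and $a$ are vector valued, then $[f,a]$ is formed with the bilinear product $x\cdot y=\sum x_iy_i$.

\subsection{Notation: entropy}
We write $D(Y\|\mu)$ for the relative entropy of the law of $Y$ with respect to a probability measure $\mu$, and $I(Y;Y')$ for mutual information. We will often use the Gibbs inequality
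\begin{equation}\label{a4}
\E F(Y)\leq D(Y\|\mu)+\log\int e^Fd\mu,
\end{equation}
which is an equality if the law of $Y$ is proportional to $e^F\mu$. The relative entropy of the conditional law of $Y$ given $Y'$ has mean $D(Y\|\mu)+I(Y;Y')$.

\section{A dimension-free estimate in Gauss space}\label{sec.b}

\subsection{Overview}
Let $Z_t$ be a random vector in $\bbC^N$ with law $\gamma_t=(\pi t)^{-N}e^{-\abs x^2/t}dx$, and let $P_tF(x)=\E F(x+Z_t)$. For vector valued polynomials put $\jap{f,g}_t=\E\jap{f(Z_t),g(Z_t)}$. The monomials are orthogonal, and $\jap{x^\alpha,x^\alpha}_t=\alpha!\,t^{\abs\alpha}$. Define
\begin{gather*}
\calN_r(h)=\E\bigl(P_{(1-r)/2}\abs h^2(Z_r)\bigr)^{1/2},\\
q_t(b,\xi)=e^{-(2-t)\abs\xi^2}P_t\abs b^2\bigl((2-t)\xi\bigr),\qquad
\calB_t(b)=\sup_{\xi}q_t(b,\xi)^{1/2}.
\end{gather*}
The goal of this section is the following estimate.

\begin{theorem}\label{thm.b1}
Let $0<r\leq1/2$. For every $N$ and all vector valued polynomials $h,b$ on $\bbC^N$,
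$$
\abs{\jap{h,b}_1}\leq\calN_r(h)\,\calB_{2-r/100}(b).
$$
\end{theorem}

\subsection{Preliminary statements}
For a polynomial $f\neq0$ we have $P_t\abs f^2=\sum_\alpha t^{\abs\alpha}\abs{\partial^\alpha f}^2/\alpha!$. Therefore $\log P_t\abs f^2$ is plurisubharmonic and bounded below. Taylor's formula and the Cauchy--Schwarz inequality give $\abs{f(x+y)}^2\leq e^{\abs y^2/\sigma}P_\sigma\abs f^2(x)$, whence
\begin{equation}\label{b1}
P_t\abs f^2(x+y)\leq e^{\abs y^2/\sigma}P_{t+\sigma}\abs f^2(x).
\end{equation}
In terms of $q_t$ this reads
\begin{equation}\label{b2}
q_t(b,\xi)\leq\exp\Bigl(\frac{(2-t)(2-t')}{t'-t}\abs{\xi-\xi'}^2\Bigr)q_{t'}(b,\xi'),\qquad0<t<t'\leq2.
\end{equation}
In particular, $\calB_t(b)$ is non-decreasing in $t\leq2$. We also record the formula
\begin{equation}\label{b3}
\E F(Z_t)e^{2\re\jap{Z_t,\xi}}=e^{t\abs\xi^2}P_tF(t\xi).
\end{equation}

\begin{lemma}\label{lma.b2}
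For $0<u<c$, $y\in\bbC^N$ and vector valued polynomials $f,g$,
$$
\abs{\jap{f,g}_c}^2\leq e^{\abs y^2/u}\,P_u\abs f^2(-y)\,P_{c^2/u}\abs g^2(cy/u).
$$
\end{lemma}

\begin{proof}
Let $Wf(x)=f(x+c\xi)e^{-\jap{x,\xi}-c\abs\xi^2/2}$. By \eqref{b3}, $W$ preserves $\jap{\cdot,\cdot}_c$, and
$$
\jap{Wf,Wf}_v=e^{(v-c)\abs\xi^2}P_v\abs f^2((c-v)\xi),\qquad v>0.
$$
Expanding in monomials gives $\abs{\jap{Wf,Wg}_c}^2\leq\jap{Wf,Wf}_u\jap{Wg,Wg}_{c^2/u}$. Take $\xi=y/(u-c)$.
\end{proof}

\subsection{The F\"ollmer process}\label{sec.b3}
Let $\varrho$ be a probability density with respect to $\gamma_T$ which is bounded away from zero and has polynomial growth. Let $X_T$ have law $\varrho\gamma_T$. For $0\leq s\leq T$, let $X_s$ be the sum of $(s/T)X_T$ and an independent Brownian bridge; Brownian motion is normalised to have law $\gamma_s$ at time $s$. The law of $X$ has density $\varrho(X_T)$ with respect to the Wiener measure. Write $X(J)$ for the increment of $X$ over an interval $J$. The joint law of the increments over non-overlapping intervals depends only on their lengths.

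For $s<T$ put
$$
\vartheta_s(x)=\E\Bigl(\frac{X_T-X_s}{T-s}\Bigm|X_s=x\Bigr),\qquad\theta_s=\vartheta_s(X_s),\qquad\Theta(s)=\E\abs{\theta_s}^2.
$$
We need the following standard facts \cite{Fol,Leh,ELS}. With respect to the filtration of $X$, the process $\theta_s$ is a martingale and $X_s-\int_0^s\theta_\sigma d\sigma$ is a Brownian motion. Moreover,
$$
\calE(s):=D(X_s\|\gamma_s)=\int_0^s\Theta(\sigma)d\sigma,\qquad0<s\leq T.
$$
It follows that $\Theta$ is non-decreasing and that, for non-overlapping intervals $J,J'$,
\begin{equation}\label{b4}
\E\bigl(X(J')\mid X(J)\bigr)=\abs{J'}\,\vartheta_{\abs J}(X(J)).
\end{equation}
The next lemma approximates the drift by a vector which carries little information.

\begin{lemma}\label{lma.b3}
Let $\rho,\eps>0$, $\rho+\eps<T$, and let $m_*$ have the same law as $\theta_\rho$. From $m_*$ and independent randomness one can generate a vector $m$ such that
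\begin{equation}\label{b5}
I(m_*;m)+\frac\eps4\E\abs{m-m_*}^2\leq\int_0^\eps\bigl(2\Theta(\rho+s)-\Theta(s)-\Theta(\rho)\bigr)ds.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $m_*$ and put $A(v)=\int e^{-\eps\abs{v'-v}^2/4}d\mu(v')$. Given $m_*=v$, draw $m$ from the measure $A(v)^{-1}e^{-\eps\abs{v'-v}^2/4}d\mu(v')$. The mean relative entropy of this measure with respect to $\mu$ is at least $I(m_*;m)$. Hence the left side of \eqref{b5} is at most $-\E\log A(m_*)$.

This quantity depends only on $\mu$, so we may assume that $m_*=\theta_\rho$. Put $U=X_\rho$ and $U'=X_{\rho+\eps}-X_\rho$. Let $g_v$ be the Lebesgue density of $\eps v+Z_\eps$, and put
$$
\Xi(v,y)=\int\bigl(g_{v'}(y)/g_v(y)\bigr)^{1/2}d\mu(v').
$$
A Gaussian integration gives $\int\Xi(v,y)g_v(y)dy=A(v)$. Apply \eqref{a4} to the conditional law of $m_*$ given $U'$, the measure $\mu$ and the function $v\mapsto\frac12\log g_v(U')$. After averaging, we get
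$$
-\E\log\Xi(m_*,U')\leq I(m_*;U')\leq I(U;U').
$$
Next apply \eqref{a4} to the conditional law of $U'$ given $U$ and the measure $g_{m_*}dy$. If $D_0$ is the mean relative entropy of the former with respect to the latter, then
$$
\E\log\Xi(m_*,U')\leq D_0+\E\log A(m_*).
$$
Thus $-\E\log A(m_*)\leq I(U;U')+D_0$.

The density of $(U,U')$ with respect to $\gamma_\rho\otimes\gamma_\eps$ is a function of $U+U'$, so its relative entropy is $\calE(\rho+\eps)$. Also, $U'$ has the law of $X_\eps$, and $\E(U'\mid U)=\eps m_*$. Therefore
$$
I(U;U')=\calE(\rho+\eps)-\calE(\rho)-\calE(\eps),\qquad D_0=\calE(\rho+\eps)-\calE(\rho)-\eps\Theta(\rho).
$$
The sum of these is the right side of \eqref{b5}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.b1}}
We use the parameters
$$
R=\frac{100}{99}r,\quad\delta=\frac R{200},\quad c=1-R,\quad u=\frac{c+\delta}2,\quad\eta=\frac{2c\delta}{c+\delta}.
$$
They satisfy
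$$
R-r=2\delta,\quad u+\frac\delta2=\frac{1-r}2,\quad\frac{c^2}u=2c-\eta,\quad\frac{\delta^2}u=2\delta-\eta,\quad\eta\geq\frac r{100}.
$$
By monotonicity and homogeneity, it suffices to show that $\abs{\jap{h,b}_1}\leq1$ when $\calN_r(h)=\calB_{2-\eta}(b)=1$.

\emph{Step 1: localisation.}
By the orthogonality of monomials, we have $\jap{f,g}_R=\E\jap{f(Z_{2R}/2),g(Z_{2R})}$. Since $R+c=1$, it follows that
$$
\jap{h,b}_1=\E\,\jap{h(Z_{2R}/2+\cdot),\,b(Z_{2R}+\cdot)}_c.
$$
Put $F_v=\log P_v\abs h^2$ and $G=\log P_{2c-\eta}\abs b^2$, and define
$$
2\Psi(x)=\inf_{m\in\bbC^N}\bigl\{F_u(x/2-\delta m)+G(x+\eta m)+(2\delta-\eta)\abs m^2\bigr\}.
$$
Lemma~\ref{lma.b2} with $y=\delta m$ gives $\abs{\jap{h,b}_1}\leq\Lambda:=\E e^{\Psi(Z_{2R})}$. The function $\Psi$ is Borel, bounded below and of logarithmic growth. Let $X$ be the process of Section~\ref{sec.b3} with $T=2R$ and $\varrho=e^\Psi/\Lambda$. By the case of equality in \eqref{a4}, every square integrable random vector $m$ satisfies
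\begin{equation}\label{b6}
2\log\Lambda\leq\E F_u(X_T/2-\delta m)+\E G(X_T+\eta m)+(2\delta-\eta)\E\abs m^2-2\calE(2R).
\end{equation}

\emph{Step 2: the choice of the centre.}
Put
$$
\tau=R^2/r,\qquad\tau_1=\tfrac34\tau+\tfrac12R,\qquad J=[\tfrac34\tau,\tau_1],
$$
so that $R<\tau<\tau_1<3R/2$. Let $m_*=\vartheta_{R/2}(X(J))$, and let $m$ be given by Lemma~\ref{lma.b3} with $\rho=R/2$ and $\eps=32\delta$.

The interval $J$ is chosen so that $\abs{J\cap[0,\tau]}=\tau/4=\abs J\tau/T$. This means that the increments of the bridge over $J$ and over $[0,\tau]$ are uncorrelated, hence independent. Consequently,
\begin{equation}\label{b7}
X_\tau-(\tau/T)X_T\quad\text{is independent of}\quad(X_T,m).
\end{equation}

\emph{Step 3: the term containing $b$.}
We have
$$
\int e^{G(x+\eta m)}d\gamma_{2R}(x)=P_{2-\eta}\abs b^2(\eta m)\leq e^{\eta\abs m^2}.
$$
Apply \eqref{a4} conditionally on $m$. Since $I(X_T;m)\leq I(m_*;m)$ by the data processing inequality, we obtain
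\begin{equation}\label{b8}
\E G(X_T+\eta m)\leq\calE(2R)+I(m_*;m)+\eta\E\abs m^2.
\end{equation}

\emph{Step 4: the term containing $h$.}
Let $V=(R/\tau)X_\tau$. By \eqref{b7}, the vector $V-X_T/2$ is independent of $(X_T,m)$, and its law is $\gamma_\sigma$ for some $\sigma>0$. As $F_u$ is plurisubharmonic,
$$
\E F_u(X_T/2-\delta m)\leq\E F_u(V-\delta m).
$$
Let $\tilde\theta=(\tau-R)^{-1}\int_R^\tau\theta_sds$. Since $R/\tau=r/R$ and $(R/\tau)(\tau-R)=2\delta$,
$$
V':=V-2\delta\tilde\theta=\frac rR\Bigl(X_\tau-\int_R^\tau\theta_sds\Bigr).
$$
Thus $V'$ is the sum of $(r/R)X_R$ and an independent vector with law $\gamma_{\sigma'}$, where $\sigma'=(r/R)^2(\tau-R)=r(R-r)/R$. Given $X_R$, the path of $X$ on $[0,R]$ is a Brownian bridge, and so $V'$ has the same law as $X_r$. By \eqref{b1} with $\sigma=\delta/2$,
$$
F_u(V-\delta m)\leq F_{(1-r)/2}(V')+2\delta\abs{2\tilde\theta-m}^2.
$$
Finally, \eqref{a4} and $\calN_r(h)=1$ give $\frac12\E F_{(1-r)/2}(X_r)\leq\calE(r)$. Altogether,
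\begin{equation}\label{b9}
\E F_u(X_T/2-\delta m)\leq2\calE(r)+2\delta\E\abs{2\tilde\theta-m}^2.
\end{equation}

\emph{Step 5: conclusion.}
Substitute \eqref{b8} and \eqref{b9} into \eqref{b6}. By the parallelogram law,
\begin{equation}\label{b10}
2\log\Lambda\leq2\calE(r)-\calE(2R)+I(m_*;m)+4\delta\E\abs{\tilde\theta}^2+4\delta\E\abs{\tilde\theta-m}^2.
\end{equation}
Put $\Delta=\Theta(3R/2)-\Theta(R/2)$. Since $\E\abs{\tilde\theta}^2\leq\Theta(\tau)$ and $\calE(r)\leq\calE(R)-2\delta\Theta(r)$,
$$
2\calE(r)+4\delta\E\abs{\tilde\theta}^2\leq2\calE(R)+4\delta\Delta.
$$
By \eqref{b4} with $J'=[\tau_1,T]$, we have $m_*=\E(\theta_{\tau_1}\mid X(J))$. Hence $\E\abs{\theta_{\tau_1}-m_*}^2=\Theta(\tau_1)-\Theta(R/2)\leq\Delta$. The martingale property gives $\E\abs{\theta_{\tau_1}-\tilde\theta}^2\leq\Delta$. Thus $\E\abs{\tilde\theta-m_*}^2\leq4\Delta$, and by \eqref{b5},
\begin{align*}
I(m_*;m)+4\delta\E\abs{\tilde\theta-m}^2&\leq I(m_*;m)+8\delta\E\abs{m-m_*}^2+32\delta\Delta\\
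&\leq\int_0^\eps\bigl(\Theta(R+s)-\Theta(s)\bigr)ds+64\delta\Delta.
\end{align*}
As $\calE(2R)-2\calE(R)=\int_0^R(\Theta(R+s)-\Theta(s))ds$, estimate \eqref{b10} yields
$$
2\log\Lambda\leq68\delta\Delta-\int_\eps^R\bigl(\Theta(R+s)-\Theta(s)\bigr)ds.
$$
The integrand is at least $\Theta(R)-\Theta(R/2)$ for $s\leq R/2$, and at least $\Theta(3R/2)-\Theta(R)$ for $s\geq R/2$. So the integral is at least $(R/2-\eps)\Delta=68\delta\Delta$. We conclude that $\Lambda\leq1$. \qed

\section{From Gauss space to the polydisc}\label{sec.c}

\subsection{Overview}
Fix a finite set of primes. In this section, all points $w,z$ and all integers $n$ involve only these primes. The Szeg\H o kernel has the classical representation
$$
S(w,w')=\prod_p(1-w_p\overline{w_p'})^{-1}=\exp\jap{\iota(w),\iota(w')},\qquad
\iota(w)=\bigl(w_p^k/\sqrt k\bigr)_{p,\,k\geq1}\in\ell^2.
$$
Below, a polynomial on $\ell^2$ depends on finitely many of the coordinates $x_{p,k}$, so that Section~\ref{sec.b} applies to it. We prove the following.

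\begin{theorem}\label{thm.c1}
Let $0<r\leq1/2$. For every vector valued polynomial $\Phi$ on $\ell^2$ and every finitely supported vector valued sequence $a$,
$$
\abs{[\Phi\circ\iota,a]}\leq\calN_r(\Phi)\,\norm a_{(2-r/1000)}.
$$
\end{theorem}

\subsection{Kernels}
Define polynomials $e_n$, which have real coefficients, and $b_a$ by
$$
\exp(\iota(w)\cdot x)=\sum_ne_n(x)w(n),\qquad b_a=\sum_na(n)e_n.
$$
We have $S^t=\sum_nd_t(n)w(n)\overline{w'(n)}$. Comparing coefficients in the generating functions, we get
\begin{equation}\label{c1}
\jap{e_n,e_{n'}}_t=d_t(n)\delta_{nn'},\quad e_n(t\iota(w))=d_t(n)w(n),\quad\jap{\Phi,b_{\bar a}}_1=[\Phi\circ\iota,a].
\end{equation}

Write $f\otimes\bar f$ for the kernel $f(w)\overline{f(w')}$. For a locally uniformly convergent sum $K=\sum_if_i\otimes\bar f_i$ with holomorphic $f_i$, put $K[a]=\sum_i\abs{[f_i,a]}^2$. This depends only on $K$, through its Taylor coefficients. We write $K\ll K'$ if $K'-K$ is positive semi-definite; equivalently, $K[a]\leq K'[a]$ for all finitely supported $a$. This order is preserved by holomorphic changes of variable and by products of positive kernels.

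For $\xi\in\ell^2$ and $t>0$ put
$$
E_\xi(w)=\exp\bigl(\iota(w)\cdot\xi-\abs\xi^2/2\bigr),\qquad K_{t,\xi}=S^t\,(E_\xi\otimes\bar E_\xi)^{2-t}.
$$
The definition of $q_t$ and inequality \eqref{b2} extend to $\xi,\xi'\in\ell^2$. The operator $P_t$ multiplies $\exp(\iota(w)\cdot x+\overline{\iota(w')\cdot x})$ by $S(w,w')^t$, and therefore
\begin{equation}\label{c2}
q_t(b_a,\xi)=K_{t,\xi}[a]=\sum_nd_t(n)\abs{[E_\xi^{2-t}w(n),a]}^2.
\end{equation}
Further, $E_{\iota(\bar z)}=k_z$ and $S=(k_z\otimes\bar k_z)\,S\circ\phi_z$, where $\phi_z$ is applied to both arguments. Hence
\begin{equation}\label{c3}
K_{t,\iota(\bar z)}=(k_z\otimes\bar k_z)^2\,S^t\circ\phi_z,\qquad
K_{t,\iota(\bar z)}[a]=\sum_nd_t(n)\abs{a_z(n)}^2.
\end{equation}
So $\calB_t(b_a)$ is a supremum over all centres $\xi$, while $\norm a_{(t)}$ is the same supremum over the centres $\iota(\bar z)$.

\subsection{Moving the centre to the disc}
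We need the following inequality of Osgood, Phillips and Sarnak \cite{OPS}. If $g$ is holomorphic near $\overline\bbD$, $g(0)=0$ and $\int_\bbT w\abs{e^g}^2=0$, then
\begin{equation}\label{c4}
\int_\bbT\abs{e^g}^2\leq\exp\Bigl(\frac12\sum_{k\geq1}k\abs{g_k}^2\Bigr),\qquad\text{where } g=\sum_kg_kw^k.
\end{equation}
Integrals over tori are normalised. As Widom \cite{Wid} observed, \eqref{c4} follows from Szeg\H o's theorem: the Toeplitz determinants of $\abs{e^g}^2$ increase to $\exp\sum k\abs{g_k}^2$, and the $2\times2$ determinant is the square of the left side.

\begin{lemma}\label{lma.c2}
Suppose there is only one prime, and let $0<\eps\leq1$. For every finitely supported $\xi$ there is $z\in\bbD$ such that $K_{2-\eps,\xi}\ll K_{2-\eps/10,\iota(\bar z)}$.
\end{lemma}

\begin{proof}
1) The function
$$
z\mapsto\int_\bbT\abs{E_\xi(w)}^2\log\frac{\abs{1-\bar zw}^2}{1-\abs z^2}
$$
tends to $+\infty$ as $\abs z\to1$. Let $z$ be a point of minimum. Differentiating in $\bar z$ gives $\int_\bbT\phi_z\abs{E_\xi}^2=0$. Define $g(w)=\iota(w)\cdot\xi'$ by
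$$
g(\phi_z(w))=\bigl(\iota(w)-\iota(z)\bigr)\cdot\bigl(\xi-\iota(\bar z)\bigr).
$$
By the conformal invariance of the Dirichlet integral, $\ell:=\abs{\xi'}^2=\abs{\xi-\iota(\bar z)}^2$. Substituting this, we find that $E_\xi$ is a unimodular multiple of $k_z\,E_{\xi'}\circ\phi_z$. Since $\abs{k_z}^2=\abs{\phi_z'}$, it follows that $\int_\bbT w\abs{e^g}^2=0$. So \eqref{c4} gives $\norm{E_{\xi'}}_{H^2}^2\leq e^{-\ell/2}$. Moreover,
$$
K_{t,\xi}=(k_z\otimes\bar k_z)^2K_{t,\xi'}\circ\phi_z.
$$
In view of \eqref{c3}, it remains to prove that $K_{2-\eps,\xi'}\ll S^{2-\eps/10}$.

2) By \eqref{b2} with the centres $\xi'$ and $0$,
\begin{equation}\label{c5}
K_{2-\eps,\xi'}[a]\leq e^{\eps\ell}\sum_nd_{2-\eps/2}(n)\abs{a(n)}^2.
\end{equation}
On the other hand, $K_{2,\xi'}[a]=\norm{M(a)}_{\Sch_2}^2$ and
$$
K_{1,\xi'}[a]=\norm{M(a)E_{\xi'}}^2\leq e^{-\ell/2}\norm{M(a)}_{\Sch_2}^2.
$$
The identity
$$
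K_{t,\xi'}=(E_{\xi'}\otimes\bar E_{\xi'})^2\exp\bigl(t\jap{\iota(w)-\overline{\xi'},\iota(w')-\overline{\xi'}}\bigr)
$$
shows that $K_{t,\xi'}[a]$ is a power series in $t$ with non-negative coefficients. Its logarithm is therefore convex in $\log t$. Since $\log_2(2/(2-\eps))\geq\eps/2$, we get
\begin{equation}\label{c6}
K_{2-\eps,\xi'}[a]\leq e^{-\eps\ell/4}\sum_nd_2(n)\abs{a(n)}^2.
\end{equation}

3) By \eqref{c2}, estimates \eqref{c5} and \eqref{c6} are bounds for one linear map on two weighted $\ell^2$ spaces. Interpolate between them with exponents $1/5$ and $4/5$. The exponential factors cancel, and $d_{2-\eps/2}^{1/5}d_2^{4/5}\leq d_{2-\eps/10}$ by concavity. Thus $K_{2-\eps,\xi'}[a]\leq S^{2-\eps/10}[a]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.c1}]
The kernel $K_{t,\xi}$ is a product over primes. Applying Lemma~\ref{lma.c2} to each factor and using \eqref{c2} and \eqref{c3}, we get
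$$
\calB_{2-\eps}(b_{\bar a})=\calB_{2-\eps}(b_a)\leq\norm a_{(2-\eps/10)}.
$$
Take $\eps=r/100$, and combine Theorem~\ref{thm.b1} with the last identity in \eqref{c1}.
\end{proof}

\section{Proof of Theorem~\ref{thm.a1}}\label{sec.d}

\subsection{An extension operator}
For a vector valued polynomial $h$ on the polydisc, put
$$
\calT h(x)=b_{\wh h/d}(2x)=\sum_n\frac{\wh h(n)}{d(n)}e_n(2x).
$$
By \eqref{c1}, $(\calT h)\circ\iota=h$.

\begin{lemma}\label{lma.d1}
Let $r=1/4000$. Then $\calN_r(\calT h)\leq\norm h_{L^1(\bbT^\infty)}$.
\end{lemma}

\begin{proof}
In Steps 1--3 there is only one prime.

\emph{Step 1.} We claim that for every bounded vector valued $a$,
\begin{equation}\label{d1}
\abs{[h,a]}\leq\norm h_{L^1}\norm a_{(2-2r)}.
\end{equation}
Using Fej\'er means, we may assume that $a$ is finitely supported. The inner product $\jap{\cdot,\cdot}_t$ has the reproducing kernel $e^{\jap{x,x'}/t}$. By Aronszajn's theorem on products of kernels,
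$$
P_{1/4}\abs{\Phi_1\Phi_2}^2\leq P_{1/2}\abs{\Phi_1}^2\,P_{1/2}\abs{\Phi_2}^2
$$
for a scalar polynomial $\Phi_1$ and a vector valued polynomial $\Phi_2$. Take $\Phi_1=b_{\wh f}$ and $\Phi_2=b_{\wh g}$, where $f,g$ are polynomials on the disc. By \eqref{c1} and the Cauchy--Schwarz inequality,
$$
(\Phi_1\Phi_2)\circ\iota=fg,\qquad\calN_{1/2}(\Phi_1\Phi_2)\leq\norm f_{H^2}\norm g_{H^2}.
$$
Theorem~\ref{thm.c1} with the parameter $1/2$ now gives $\abs{[fg,a]}\leq\norm f_{H^2}\norm g_{H^2}\norm a_{(2-2r)}$. This extends to all $f,g\in H^2$. Writing $h=fg$, where $f$ is outer with $\abs f^2=\abs h$ on $\bbT$, we obtain \eqref{d1}.

\emph{Step 2.} In the definition of $\calN_r(\Phi)$, apply the Cauchy--Schwarz inequality with the factors $e^{\mp\re\jap{Z_r,\xi}}$. By \eqref{b3},
$$
\calN_r(\Phi)^2\leq e^{2r\abs\xi^2}P_{(1+r)/2}\abs\Phi^2(-r\xi)
$$
for finitely supported $\xi$, and hence for all $\xi\in\ell^2$. For $\Phi=\calT g$ this becomes, by \eqref{c2},
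\begin{equation}\label{d2}
\calN_r(\calT g)^2\leq q_{2+2r}(b_{\wh g/d},\xi)=K_{2+2r,\xi}[\wh g/d].
\end{equation}

\emph{Step 3.} By the Hahn--Banach theorem, there is a vector valued sequence $a$ such that $[h,a]=\calN_r(\calT h)$ and $\abs{[g,a]}\leq\calN_r(\calT g)$ for all polynomials $g$. By \eqref{d2},
\begin{equation}\label{d3}
\abs{[g,a]}^2\leq K_{2+2r,\xi}[\wh g/d].
\end{equation}
Concavity gives $d_{2+2r}d_{2-2r}\leq d^2$, so the case $\xi=0$ shows that $a$ is bounded. By truncation, \eqref{d3} extends to functions $g$ holomorphic near $\overline\bbD$. Formula \eqref{c3} remains valid for the corresponding sequences $\wh g/d$, which define functionals continuous under locally uniform convergence.

Take $g=\sum_nv(n)k_z^2\phi_{z,n}$ with a finitely supported vector valued $v$. The functions $k_z^2\phi_{z,n}$ are orthogonal in the Bergman space with norm $(\sum\abs{\wh f(n)}^2/d(n))^{1/2}$, and their squared norms are $1/d(n)$. It follows that $(\wh g/d)_{\bar z}=v/d$. Thus \eqref{d3} with $\xi=\iota(z)$ gives
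$$
\Bigl|\sum_nv(n)\cdot a_z(n)\Bigr|^2\leq\sum_n\frac{d_{2+2r}(n)}{d(n)^2}\abs{v(n)}^2\leq\sum_n\frac{\abs{v(n)}^2}{d_{2-2r}(n)}.
$$
Hence $\norm a_{(2-2r)}\leq1$, and \eqref{d1} yields $\calN_r(\calT h)=[h,a]\leq\norm h_{L^1}$.

\emph{Step 4.} We induct on the number of primes. Write $w=(w',w'')$, where $w'$ is one coordinate, and correspondingly $\calT=\calT'\otimes\calT''$ and $Z_r=(Z_r',Z_r'')$. For fixed $Z_r''$, the map
$$
w'\mapsto(\calT''h)(w',Z_r''+\cdot)
$$
is a polynomial with values in a finite dimensional subspace of $L^2(\gamma_{(1-r)/2};\bbC^L)$. Apply the case of one prime to it, and take the expectation over $Z_r''$. This gives
$$
\calN_r(\calT h)\leq\int_{w'\in\bbT}\calN_r\bigl(\calT''h(w',\cdot)\bigr)\leq\norm h_{L^1}.\qedhere
$$
\end{proof}

\subsection{Proof of \eqref{a1}}
Let $h$ be a polynomial, $r=1/4000$ and $t=2-r/1000$. Then $\log_2t\leq\kappa_0$. By Theorem~\ref{thm.c1} with $\Phi=\calT h$, Lemma~\ref{lma.d1} and \eqref{a3},
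$$
\abs{[h,a^{[N]}]}\leq\norm h_{L^1}\norm{a^{[N]}}_{(t)}\leq\norm h_{L^1}\norm a_{\calX_{\kappa_0}}.
$$
Letting $N\to\infty$, we obtain $\norm a_\sym\leq\norm a_{\calX_{\kappa_0}}$. \qed

\subsection{The lower bound for the exponent}
Let $3^\kappa<2$. Both $\norm{M(a)}$ and $\norm a_{\calX_\kappa}$ are multiplicative under tensor products over disjoint sets of primes. By the closed graph theorem, it therefore suffices to find one finitely supported $a$ with $\norm{M(a)}>\norm a_{\calX_\kappa}$.

Let $a(1)=1$, $a(4)=\eps>0$ and $a(n)=0$ otherwise. Then $\norm a^2_{\calX_\kappa}$ is the supremum over $z=z_2\in\bbD$ of the smooth even function
$$
\psi_\eps(z)=\sum_{j\geq0}(j+1)^\kappa\abs{a_z(2^j)}^2.
$$
By \eqref{a3},
$$
\psi_0(z)=(1-\abs z^2)^2\sum_{j\geq0}(j+1)^\kappa\abs z^{2j}\leq(1-\abs z^2)^{1-\kappa},
$$
so $\psi_0$ has a non-degenerate maximum at $0$. As $\eps\to0$, we have $\psi_\eps\to\psi_0$ in $C^2$ near $0$. The convergence is also uniform on $\bbD$, because the $\calX_\kappa$ norm is dominated by the Hilbert--Schmidt norm. Since $\psi_\eps$ is even, for small $\eps$ its maximum is still at $0$. Thus $\norm a_{\calX_\kappa}^2=1+3^\kappa\eps^2$. The submatrix of $M(a)$ with indices $1$ and $4$ has squared norm $1+2\eps^2+O(\eps^4)$, which is larger for small $\eps$. This completes the proof of Theorem~\ref{thm.a1}. \qed

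\section{Proofs of Theorems~\ref{thm.a2} and \ref{thm.a3}}\label{sec.e}

\subsection{Preliminaries}
The formula for the Szeg\H o kernel gives
\begin{equation}\label{e1}
\abs{\jap{k_z,k_{z'}}}=\exp\bigl(-\abs{\iota(z)-\iota(z')}^2/2\bigr).
\end{equation}
Take $t=1$ and $t'=\sqrt2$ in \eqref{b2}. By \eqref{c2}, \eqref{c3} and \eqref{a3}, we get
\begin{equation}\label{e2}
\norm{M(a)k_z}^2\leq\abs{\jap{k_z,k_{z'}}}^{-3}\sum_nd(n)^{1/2}\abs{a_{z'}(n)}^2
\end{equation}
for finitely supported $a$. Using Fej\'er means, we extend this to $M(a)\in\Sch_2$ and, when $z'=0$, to all bounded $a$ (by Fatou's lemma).

Let $x_\lambda=x_{1,\lambda}$ and $\omega_\lambda(n)=n^{-1/2-\lambda}/\zeta(1+2\lambda)$. Then $M(\omega_\lambda)$ is the orthogonal projection onto $x_\lambda$. The vector $x_\lambda$ is the normalised reproducing kernel at the point $(p^{-1/2-\lambda})_p$, and \eqref{e1} holds for such points by continuity.

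\begin{lemma}\label{lma.e1}
Let $\abs a\leq\omega_\lambda$. Then
\begin{equation}\label{e3}
\Bigl(\sum_nd_t(n)\abs{a_z(n)}^2\Bigr)^{1/2}\leq\jap{k_{\abs z},x_\lambda}^{2-t},\qquad1\leq t\leq2,
\end{equation}
where $\abs z=(\abs{z_p})_p$. Moreover, with $c_0=(1-\kappa_0)/5$,
\begin{equation}\label{e4}
\norm{M(a)}\leq\sup_\chi\norm{M(a)x_{\chi,\lambda}}^{c_0}.
\end{equation}
\end{lemma}

Estimate \eqref{e4} is similar in spirit to the inverse theorems on product spaces in \cite{BKLM}.

\begin{proof}
For \eqref{e3} we may assume, by Fatou's lemma, that $a$ is finitely supported. The Taylor coefficients of $k_z^{2-t}$ are dominated by those of $k_{\abs z}^{2-t}$. So by \eqref{c2} and \eqref{c3}, the sum in \eqref{e3} is at most
$$
\sum_nd_t(n)[k_{\abs z}^{2-t}w(n),\omega_\lambda]^2=\jap{k_{\abs z},x_\lambda}^{2(2-t)}.
$$

Now fix $z$ and suppose that $v=\norm{M(a)k_z}>0$. Choose $\chi$ with $\chi_pz_p=\abs{z_p}$. By \eqref{e3} with $t=1$, we have $\jap{k_z,x_{\chi,\lambda}}=\jap{k_{\abs z},x_\lambda}\geq v$. Since $\norm{M(a)}_{\Sch_2}\leq1$, the Cauchy--Schwarz inequality bounds the sum in \eqref{e2} by $\norm{M(a)k_{z'}}$. Letting $k_{z'}\to x_{\chi,\lambda}$, we obtain $v^5\leq\norm{M(a)x_{\chi,\lambda}}$. It remains to use \eqref{a2} with $\kappa=1$.
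\end{proof}

\subsection{Proof of Theorem~\ref{thm.a2}}
A continuous symbol is a uniform limit of trigonometric polynomials, so its Helson matrix is compact. We have $\abs{\wh k_z(n)}\leq k_z(0)=\prod_p(1-\abs{z_p}^2)^{1/2}$. Hence $k_z\to0$ weakly as $k_z(0)\to0$, and compactness implies the third condition.

Assume the third condition and fix $\eps>0$. If $k_z(0)\leq\eps$, then, since $a^{[N]}$ is an average of rotations of $a$,
$$
\norm{M(a-a^{[N]})k_z}\leq2\sup\{\norm{M(a)k_{z'}}:\ k_{z'}(0)\leq\eps\}.
$$
If $k_z(0)>\eps$, then \eqref{e2} with $z'=0$ gives
$$
\norm{M(a-a^{[N]})k_z}^2\leq\eps^{-3}\sum_nd(n)^{1/2}\abs{a(n)-a^{[N]}(n)}^2,
$$
which tends to zero as $N\to\infty$. Thus $a^{[N]}\to a$ in $\calX_0$, and \eqref{a2} gives $\norm{a-a^{[N]}}_\sym\to0$.

Consequently, $a$ is the sum of a series of finitely supported sequences with summable norms $\norm\cdot_\sym$. A finitely supported sequence $v$ has a continuous symbol with norm arbitrarily close to $\norm v_\sym$: add the polynomial with coefficients $v-v^{[N]}$ to the Fej\'er mean of an optimal symbol. Summing such symbols, we obtain a continuous symbol of $M(a)$. \qed

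\subsection{Proof of Theorem~\ref{thm.a3}}
Below, $C$ denotes constants depending only on $a$. Put $\lambda_j=2^{-j}$ and write $a=\sum_{j\geq0}v_j$, where
$$
v_0(n)=a(n)/n,\qquad v_j(n)=a(n)\bigl(n^{-\lambda_j}-n^{-2\lambda_j}\bigr),\quad j\geq1.
$$
Since $\zeta(1+\lambda)$ is comparable to $1/\lambda$ for $0<\lambda\leq4$, we have
\begin{equation}\label{e5}
\abs{v_j}\leq C\omega_{\lambda_j},\qquad\jap{x_\lambda,x_\mu}\leq C\sqrt{\mu/\lambda}\quad(0<\mu\leq\lambda\leq2).
\end{equation}

1) Fix $z$ and put $u_j=\jap{k_{\abs z},x_{\lambda_j}}$. By \eqref{e1} and the parallelogram law,
$$
u_iu_j\leq\jap{x_{\lambda_i},x_{\lambda_j}}^{1/2}\leq C2^{-\abs{i-j}/4}.
$$
Choosing $i$ with $2u_i\geq\sup_ju_j$, we get $u_j\leq C2^{-\abs{i-j}/8}$. So for $t<2$ the sum $\sum_ju_j^{2-t}$ is bounded uniformly in $z$. By \eqref{e3}, $\norm a_{(t)}<\infty$, and (i) follows from \eqref{a3}.

2) Choose any vectors $y_j=x_{\chi_j,\mu_j}$ with $2^{-j}\leq\mu_j\leq2^{1-j}$. By \eqref{e5}, $\abs{\jap{y_i,y_j}}\leq C2^{-\abs{i-j}/2}$, so $(y_j)$ is the image of an orthonormal sequence under a bounded operator. Therefore compactness of $M(a)$ implies $\beta_j\to0$, and $M(a)\in\Sch_q$ with $q\geq2$ implies $\sum\beta_j^q<\infty$. This proves necessity in (ii) and (iii).

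3) Let $D_\lambda$ be the diagonal matrix with entries $n^{-\lambda}$. For $j\geq1$ and $\lambda=\lambda_j$,
$$
M(v_j)=D_\lambda M(a)D_\lambda-D_{2\lambda}M(a)D_{2\lambda}.
$$
The contraction $D_\mu$ maps $x_{\chi,\lambda}$ to a multiple of $x_{\chi,\lambda+\mu}$. Hence $\norm{M(v_j)x_{\chi,\lambda_j}}\leq2\beta_{j-1}$, and \eqref{e4} gives $\norm{M(v_j)}\leq C\beta_{j-1}^{c_0}$. By \eqref{e5}, we also have $\norm{M(v_j)}_{\Sch_2}\leq C$ and
$$
\norm{M(v_i)^*M(v_j)}+\norm{M(v_i)M(v_j)^*}\leq C2^{-\abs{i-j}/2}.
$$
Let $\eps>0$. By the Cotlar--Stein lemma, the sum of the operators $M(v_j)$ with $j\geq1$ and $\beta_{j-1}\leq\eps$ has norm at most $C\eps^{c_0/2}$. Estimating the remaining terms in $\Sch_2$, we arrive at
$$
s_n(M(a))\leq C\eps^{c_0/2}+Cn^{-1/2}\bigl(1+\#\{j:\beta_j>\eps\}\bigr).
$$
If $\beta_j\to0$, this shows that $M(a)$ is compact. If $\sum\beta_j^q<\infty$, the choice $\eps=n^{-1/(4q)}$ gives power decay. The statement about continuous symbols follows from (i) and Theorem~\ref{thm.a2}. \qed

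\end{document}
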